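\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\tor}{\mathbb{T}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\w}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tv}{\widetilde V}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rsp}{sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DC}{DC}

\begin{document}

\title[Variations of potential and the density of states]
{Variations of potential and the density of states:\\
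a short proof of Chan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan's theorem says that a strongly coupled quasi-periodic Schr\"odinger
equation with a typically varied $C^3$ potential has positive Lyapunov exponent
at every energy, for most frequencies. We give a short proof by counting
eigenvalues. It uses no induction on scales and no localization. It gives the
lower bound $\log|\lambda|-C$, on an explicit set of frequencies which does not
depend on the variations.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real function on $\tor=\IR/\IZ$. We consider the equation
\begin{equation}\label{eq:main}
-\vp(j+1)-\vp(j-1)+\lambda V(x+j\w)\vp(j)=E\vp(j),\qquad j\in\IZ,
\end{equation}
with phase $x$, frequency $\w$ and coupling constant $\lambda$. The growth of
its solutions is measured by the \emph{Lyapunov exponent}
$$
L(\w,E)=\lim_{N\to\infty}\frac1N\int_\tor\log\Biggl\|\prod_{j=N}^{1}
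\begin{pmatrix}\lambda V(x+j\w)-E&-1\\1&0\end{pmatrix}\Biggr\|\,dx .
$$

For large $|\lambda|$, positivity of $L$ at all energies was proved by Sorets and
Spencer~\cite{SoSp} for nonconstant analytic $V$, and by Klein~\cite{Kl} for
Gevrey $V$ under transversality and Diophantine conditions. For cosine-like
$C^2$ potentials, see Sinai~\cite{Si}, Fr\"ohlich, Spencer and
Wittwer~\cite{FSW}, and Wang and Zhang~\cite{WZ}. Bjerkl\"ov treats more general
smooth potentials, either excluding some energies~\cite{Bj1} or letting the set
of frequencies depend on the energy~\cite{Bj2}. Chan~\cite{Ch} reaches all
energies by adding to $V$ a sequence of small perturbations of the following
kind.

\begin{definition}
Fix a constant $K$. Let $T$ be a large integer and $0<\delta\ll T^{-5}$. For
$1\le m\le T$ let $p_m=(\eta_m,\xi_m,\theta_m)\in[-\delta,\delta]^3$ and
$P_m(x)=\eta_m+\xi_mx+\frac12\theta_mx^2$. A \emph{system of remainders}
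$R=\{R_m\}$ consists of $C^3$ functions $R_m(p_m;x)$, $|x|\le\frac12$, with
$R_m(0;x)=0$ and
\begin{equation}\label{eq:R}
|\partial_x^iR_m|\le \frac KT\quad(0\le i\le3),\qquad
R_m=-x^{-3}P_m\quad\text{for }|x|\ge\frac1{2T}.
\end{equation}
The function $v_m=P_m+x^3R_m$ vanishes for $|x|\ge\frac1{2T}$, and we regard it
as a function on $\tor$. The sum
$$
W(p,R;x)=\sum_{m=1}^Tv_m\Bigl(p_m;x-\frac mT\Bigr)
$$
is a \emph{$(T,\delta)$-variation}, and $\cS(T,\delta)$ is the set of all these
sums. Let $\IP$ be the uniform distribution of $p$ on $[-\delta,\delta]^{3T}$.
For $S\subset\cS(T,\delta)$ put
$$
|S|=\inf_R\ \IP\{W(p,R;\cdot)\in S\}.
$$
\end{definition}

In \cite{Ch} the first condition in \eqref{eq:R} is written for a general index
of order at most three. We impose it only on derivatives in $x$, since the second
condition forces $|\partial_{\eta_m}R_m|=8T^3$ at $x=\frac1{2T}$. We always take
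$\delta=c_0T^{-7}$ with a fixed $c_0>0$. If $c_0$ is small in terms of $K$, then
\eqref{eq:R} holds for the \emph{standard remainders}, given by
$v_m=P_m(x)\chi(Tx)$. Here $\chi$ is a fixed smooth cutoff, equal to $1$ on
$[-\frac14,\frac14]$ and to $0$ outside $[-\frac12,\frac12]$.

\begin{theorem}\label{th:main}
Let $V\in C^3(\tor)$ satisfy $|V'|+|V''|\ge c>0$. Fix $0<\alpha\le\frac15$ and
let $\beta=\alpha/6$. There are constants $\lambda_0$ and $C$ such that the
following holds for $|\lambda|>\lambda_0$. Put
$$
T_0=|\lambda|,\qquad T_{\ell+1}=\lceil\exp(T_\ell^\alpha)\rceil,\qquad
\delta_\ell=c_0T_\ell^{-7}.
$$
There are a set $\Omega=\Omega(\lambda)$ with
$\mes(\tor\setminus\Omega)\le|\lambda|^{-\beta}$, and sets
$S_\ell\subset\cS(T_\ell,\delta_\ell)$, $\ell\ge1$, with
$$
1-|S_\ell|\le\exp(-T_\ell^{1/3}),\qquad\text{so that}\qquad
\sum_{\ell\ge1}(1-|S_\ell|)\le|\lambda|^{-\beta},
$$
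such that every potential $\tv=V+\sum_{\ell\ge1}W_\ell$ with $W_\ell\in S_\ell$
satisfies
\begin{equation}\label{eq:L}
L(\w,E)\ge\log|\lambda|-C\ge\tfrac14\log|\lambda|
\qquad\text{for all }\w\in\Omega,\ E\in\IR .
\end{equation}
The sets $S_\ell$ can be chosen in either of two ways.
\begin{enumerate}
\item[(a)] Consecutively, with arbitrary remainders: $S_\ell$ is determined by
$V$, $\lambda$ and $W_1+\dots+W_{\ell-1}$.
\item[(b)] In advance, if each $W_\ell$ is formed with a prescribed system
$R^{(\ell)}$ such that $|\nabla_{p_m}R_m^{(\ell)}|\le T_\ell^{10}$, for example
the standard one: $S_\ell$ is determined by $V$, $\lambda$ and these systems.
\end{enumerate}
\end{theorem}

The main result of \cite{Ch}, Theorem~1.2 there, has the bound
$\frac14\log|\lambda|$ and a set $\Omega$ depending on $\tv$. Its sets are
written $S_\ell(V,\lambda)$, but they are built consecutively: Section~9 of
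\cite{Ch} fixes the first $s$ variations, and Lemma~9.7 then finds $S_{s+1}$ for
the resulting potential. Thus (a) contains the theorem with the quantifiers of
that construction, and (b) removes the dependence on the earlier parameters. We
do not obtain sets which are also independent of the earlier remainders, and
\cite{Ch} does not construct such sets either.

The proof in \cite{Ch} follows individual eigenvalues through a multi-scale
induction. It localizes the eigenfunctions, separates the eigenvalues, makes them
Morse functions of $x$, and eliminates multiple resonances. We only count
eigenvalues. By the Thouless formula, it is enough to show that the density of
states $\nu$ of the potential $\tv$ satisfies
\begin{equation}\label{eq:goal}
\nu\bigl((E-e^{-s},E+e^{-s})\bigr)\lesssim(\log|\lambda|)^{5}s^{-6/5}
\qquad\text{for }s\ge|\lambda|^{1/4},
\end{equation}
the point being that the right side is integrable in $s$. For each $s$ we use the
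randomness of just one variation.

Two difficulties remain. First, the values of a variation need not have a
density; they are well spread out only near the points $m/T$. So we need a Wegner
estimate which uses only a sparse set of sites. We prove it in Section~3 and
apply it twice in Section~4, where the first application verifies the hypothesis
of the second. Second, one variation has to serve for all $E$ and $\w$. In
Section~5 we observe that the eigenvalue count, once averaged over $x$, is so
concentrated that a union bound suffices. Section~2 contains preliminaries,
Section~6 completes the proof, and the Appendix states the standard facts we use.
No result of \cite{Ch} is used.

Several of these ideas come from earlier work. The route from the density of
states to $L$ at large coupling is that of Avron, Craig and Simon~\cite{ACS} and
Shamis and Spencer~\cite{ShSp}. Kr\"uger~\cite{Kr} obtains positivity from a
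logarithmic Wegner estimate by multi-scale analysis. Closest to our approach is
the work of Chulaevsky~\cite{Chu}, who proves Wegner estimates for deterministic
potentials by using one generation of a random expansion of $V$ at each scale.
Lemma~\ref{lem:wegner} combines Stollmann's version~\cite{St} of Wegner's
argument~\cite{We} with an idea from the study of trimmed Anderson
models~\cite{EK,ES}: a sparse set of random sites suffices if $E$ is away from
the spectrum on the complementary set. Keeping some sites random while revealing
the others, as in Section~4, is in the spirit of the free sites of Bourgain and
Kenig~\cite{BK}.

\section{Variations of potential and elimination of frequencies}

We first record what is needed about $V$ and the variations, and then define
$\Omega$. The substitution $\vp(j)\mapsto(-1)^j\vp(j)$ changes the signs of
$\lambda$ and $E$, so we assume $\lambda>0$. Constants depend only on
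$V,K,c_0,\alpha$, and $\lambda$ is always large in terms of them. For real $y$,
$\|y\|$ is the distance from $y$ to $\IZ$.

\begin{lemma}\label{lem:level}
There is an integer $m_0$ such that, for all $y\in\IR$ and $r>0$, the set
$\{|V-y|\le r\}$ is covered by $m_0$ arcs of length at most $m_0\sqrt r$.
\end{lemma}

\begin{proof}
Cut $\tor$ into finitely many arcs, on each of which $|V'|\ge c/3$ throughout or
$|V''|\ge c/3$ throughout. Cut each arc of the second kind at the zero of $V'$,
if there is one. On each resulting arc $V$ is monotone and
$|V(x)-V(x')|\ge\frac c6|x-x'|^2$.
\end{proof}

Until the end of Section~5 we fix $\ell\ge1$ and write $T=T_\ell$,
$\delta=\delta_\ell$. Note that $\log T\ge\lambda^\alpha$. The arc
$[\frac mT-\frac1{2T},\frac mT+\frac1{2T})$ is called the $m$-th \emph{cell}. On
it, $W(p,R;\cdot)$ depends on $p$ only through $p_m$.

\begin{lemma}\label{lem:W}
There is a constant $C_0$ such that every $W=W(p,R;\cdot)\in\cS(T,\delta)$
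satisfies $\|W\|_{C^1}\le T^{-5}$ and
$$
|W(x)-\eta_m|\le C_0\delta\|Tx\|\qquad\text{for $x$ in the $m$-th cell.}
$$
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $|\partial_x^iR_m|\lesssim\delta T^{3+i}$ at $x=\frac1{2T}$ for
$i\le2$, and everywhere for $i=3$, because $K/T\lesssim\delta T^6$. By Taylor's
formula these bounds hold for all $|x|\le\frac1{2T}$. Hence
$|v_m'|\le C_0\delta T$. Since $v_m(0)=\eta_m$, both assertions follow.
\end{proof}

Let $\cU=\{U\in C^1(\tor):\|U-V\|_{C^1}\le\frac1{2\lambda}\}$. By
Lemma~\ref{lem:W}, the potential $\tv$ and all its partial sums belong to $\cU$.

Let $\DC(\gamma)=\{\w:\|j\w\|\ge\gamma j^{-2}\text{ for all }j\ge1\}$. Its
complement has measure at most $4\gamma$. Put $\gamma_i=(\log T_i)^{-1/5}$ and
$$
\Omega=\{\w\in\DC(\gamma_1):\ T_i\w\in\DC(\gamma_i)\text{ for all }i\ge1\}.
$$
Multiplication by $T_i$ preserves measure, so
$$
\mes(\tor\setminus\Omega)\le4\gamma_1+4\sum_{i\ge1}\gamma_i
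\le12\lambda^{-\alpha/5}\le\lambda^{-\beta}.
$$
Also $\gamma_1\ge\frac12\lambda^{-1/25}$. We call an integer $k$
\emph{admissible} for $T$ if
$$
\log T\le k^5\le T^{1/5}.
$$
Such a $k$ is large with $\lambda$, and $k^6\le T^{1/4}$.

\begin{lemma}\label{lem:orbit}
Let $\w\in\Omega$, $x\in\tor$, and let $k$ be admissible.
\begin{enumerate}
\item[(a)] The points $x+j\w$, $1\le j\le k^6$, lie in different cells.
\item[(b)] Among any $k^3$ consecutive integers there is $j$ with
$\|T(x+j\w)\|\le1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Their mutual distances are at least $\gamma_1T^{-1/2}>1/T$.

(b) By Dirichlet's theorem there are coprime $h,q$ with $1\le q\le k^3$ and
$|qT\w-h|<k^{-3}$. Since $\gamma_\ell\ge1/k$, we have $k^{-1}q^{-2}<k^{-3}$, so
$q>k$. For $0\le i<q$ the point $iT\w$ is within $k^{-3}$ of $ih/q$, and the
latter points run through all multiples of $1/q$ in $\tor$. Thus every point of
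$\tor$ is within $\frac1{2q}+k^{-3}\le\frac1k$ of some $iT\w$, $0\le i<q$.
\end{proof}

\section{Wegner estimate with few random sites}

In this section $J\subset\IZ$ is a finite interval, and $H$ is a matrix indexed
by $J$, with real entries $u_j$ on the diagonal, $-1$ next to the diagonal, and
$0$ elsewhere. We write $H_{(a,b)}$ for its restriction to the sites $a<j<b$. If
$b=a+1$, the spectrum of $H_{(a,b)}$ is empty and its distance to any point is
infinite. Put
$$
\cN(H;E,r)=\#\bigl(\rsp H\cap(E-r,E+r)\bigr),\qquad
Q(u,t)=\sup_{z\in\IR}\IP\{|u-z|\le t\},
$$
where eigenvalues are counted with multiplicity and $u$ is a random variable.

\begin{lemma}\label{lem:wegner}
Let $0<t,\tau\le1$ and $|u_j-E|\le\lambda^2/2$ for all $j$. Suppose that $J$ is
divided into intervals of at most $n$ sites, and that in each of them two sites
$a<b$ are marked, with
$$
\dist(E,\rsp H_{(a,b)})\ge\tau .
$$
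Let $F$ be the set of marked sites. If the $u_j$, $j\in F$, are independent
random variables and the other $u_j$ are fixed, then
$$
\IE\,\cN(H;E,t\tau^2\lambda^{-5n})\le\sum_{j\in F}Q(u_j,t).
$$
\end{lemma}

\begin{proof}
For $|y|\le t$, let $H(y)$ be $H$ with $y$ added to each marked diagonal entry.
Let $\psi$ be a real unit eigenvector of $H(y)$ whose eigenvalue $E'$ satisfies
$|E'-E|\le\tau/2$. Consider one of the intervals, with marked sites $a<b$. If
$b>a+1$, the eigenvalue equation gives
$$
(H_{(a,b)}-E')\,\psi|_{(a,b)}=\psi(a)e_{a+1}+\psi(b)e_{b-1},
$$
where $e_j$ are the coordinate vectors. Hence
$|\psi(a+1)|\le\frac2\tau(|\psi(a)|+|\psi(b)|)$, which is also true if $b=a+1$.
Now solve the eigenvalue equation in both directions from the sites $a,a+1$. Each
step costs a factor of at most $\lambda^2$, so on the whole interval
$$
\psi(j)^2\le8\tau^{-2}\lambda^{4n}\bigl(\psi(a)^2+\psi(b)^2\bigr).
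$$
Summing over all sites of $J$ and using $8n\le\lambda^n$, we get
\begin{equation}\label{eq:mass}
\sum_{j\in F}\psi(j)^2\ge\mu:=\tau^2\lambda^{-5n}.
\end{equation}

The eigenvalues $E_i(y)$ of $H(y)$ are simple, and
$E_i'(y)=\sum_{j\in F}\psi_i(j)^2$ for the corresponding unit eigenvectors
$\psi_i$. So $E_i$ is nondecreasing, and by \eqref{eq:mass} it has slope at least
$\mu$ while it is within $\tau/2$ of $E$. Since $t\mu\le\tau/2$, the inequality
$|E_i(0)-E|<t\mu$ implies $E_i(-t)<E<E_i(t)$. Writing $\cN_-$ for the number of
eigenvalues below $E$, we obtain
$$
\cN(H;E,t\mu)\le\cN_-(H(-t))-\cN_-(H(t)).
$$

Pass from $H(-t)$ to $H(t)$ by raising the marked entries from $u_j-t$ to
$u_j+t$, one at a time. As a function of the $j$-th diagonal entry alone, $\cN_-$
is nonincreasing and changes by at most $1$ on all of $\IR$, by (A2). So it has
at most one jump, at a point $z_j$ determined by the other entries. The step at
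the site $j$ therefore lowers $\cN_-$ by at most $1$, and does so only if
$|u_j-z_j|\le t$. By independence, this has probability at most $Q(u_j,t)$.
\end{proof}

\section{Expected number of eigenvalues}

We now apply Lemma~\ref{lem:wegner} to equation \eqref{eq:main}. For a potential
$U$, let $H^U_N(x,\w)$ be the matrix of Section~3 with $J=[1,N]$ and
$u_j=\lambda U(x+j\w)$. Put
$$
\ve_k=\lambda^{-18k^5}.
$$

\begin{prop}\label{prop:mean}
Let $U\in\cU$, $\w\in\Omega$, $x\in\tor$, $E\in\IR$, and let $k$ be admissible.
For any system of remainders $R$, the random variation $W=W(p,R;\cdot)$ satisfies
$$
\IE\,\cN\bigl(H^{U+W}_{k^6}(x,\w);E,\ve_k\bigr)\le C_1:=2C_0+1 .
$$
\end{prop}

\begin{proof}
Call the matrix $H$ and put $n=k^5$, $t=\lambda^{-n}$. The diagonal entries $u_j$
are independent by Lemma~\ref{lem:orbit}(a), and $|u_j-\lambda V(x+j\w)|\le1$. We
may assume $|E|\le\lambda\|V\|_\infty+4$, since otherwise the count is zero. Then
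$|u_j-E|\le\lambda^2/2$.

Suppose $x+j\w$ is in the $m$-th cell. By Lemma~\ref{lem:W}, the event
$|u_j-z|\le t$ confines $\eta_m$ to a fixed interval of length
$2C_0\delta\|T(x+j\w)\|+2t/\lambda$. Since $t\le T^{-\log\lambda}\le\delta/T$,
\begin{equation}\label{eq:Q}
Q(u_j,t)\le C_0\|T(x+j\w)\|+1/T .
\end{equation}
Call a site $a$ \emph{central} if $\|T(x+a\w)\|\le1/k$. These are the sites we
wish to mark, so we need to control the spectrum between two of them.

\smallskip
\emph{Step 1. If $a,b\in[1,k^6]$, $a$ is central and $k^3\le b-a\le n$, then}
\begin{equation}\label{eq:gap}
\IP\{\dist(E,\rsp H_{(a,b)})<\lambda^{-6n}\}\le\tfrac12 .
\end{equation}

Define the constants $q_0=\lceil8C_0(m_0+2)\rceil$ and $D=(m_0+2)q_0$. By
Dirichlet's theorem there is $1\le q\le q_0$ with $\|qT\w\|\le1/q_0$. The sites
$j_i=a+iq$, $1\le i\le m_0+2$, lie in $(a,a+D]\subset(a,b)$, and \eqref{eq:Q}
gives
$$
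Q(u_{j_i},t)\le\frac{C_0}k+\frac18+\frac1T\le\frac14 .
$$
Call $j$ \emph{resonant} if $|\lambda V(x+j\w)-E|\le4$; this does not depend on
$p$. By Lemma~\ref{lem:level}, the points $x+j\w$ with $j$ resonant lie in $m_0$
arcs of length at most $2m_0\lambda^{-1/2}$. The points with $a<j\le a+D$ are at
mutual distances at least $\gamma_1D^{-2}>2m_0\lambda^{-1/2}$. So at most $m_0$
of these sites are resonant, and one of the $m_0+1$ intervals $(j_i,j_{i+1})$
contains no resonant site. On that interval $|u_j-E|\ge3$, and therefore
$\dist(E,\rsp H_{(j_i,j_{i+1})})\ge1$ by (A1).

Mark $j_i$ and $j_{i+1}$, condition on the other entries, and apply
Lemma~\ref{lem:wegner} to $H_{(a,b)}$, with a single interval and $\tau=1$. The
expected number of eigenvalues at distance less than
$t\lambda^{-5n}=\lambda^{-6n}$ from $E$ is at most $\frac14+\frac14$. This proves
\eqref{eq:gap}.

\smallskip
\emph{Step 2.} Divide $[1,k^6]$ into $k$ blocks of $n$ sites. A block consists of
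$k^2\ge2k+1$ consecutive intervals of $k^3$ sites. Applying
Lemma~\ref{lem:orbit}(b) to every second one, we select in each block central
sites $a_0<\dots<a_k$ with $a_{i+1}-a_i\ge k^3$. Call the block \emph{good} if
$$
\dist(E,\rsp H_{(a_i,a_{i+1})})\ge\lambda^{-6n}\qquad\text{for some }0\le i<k .
$$
These $k$ matrices are independent. By \eqref{eq:gap}, a block fails to be good
with probability at most $2^{-k}$.

Condition on the entries at all sites that were not selected. This determines all
the matrices $H_{(a_i,a_{i+1})}$, and leaves the joint distribution of the
selected entries unchanged. In a good block, mark the first pair $a_i,a_{i+1}$
which makes it good; at these sites $Q\le C_0/k+1/T$ by \eqref{eq:Q}. In any other
block, mark the first two sites and use $Q\le1$. Condition also on the remaining
unmarked entries, and apply Lemma~\ref{lem:wegner} with $\tau=\lambda^{-6n}$.
Since $t\tau^2\lambda^{-5n}=\ve_k$, taking expectations gives
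$$
\IE\,\cN(H;E,\ve_k)\le2k\Bigl(\frac{C_0}k+\frac1T+2^{-k}\Bigr)\le2C_0+1 .
$$
This completes the proof.
\end{proof}

\section{Typical variations}

Proposition~\ref{prop:mean} concerns one energy and one frequency. We now show
that most variations satisfy a similar bound for all of them at once. Let
$\nu_{U,\w}$ be the density of states of a potential $U$ (see (A3)), and put
$\rho=\rho_\ell=\exp(-T^{1/4})$. For admissible $k$ we have
$\ve_k\ge\exp(-18T^{1/5}\log T)$, and hence
\begin{equation}\label{eq:rho}
\lambda\rho\le T\rho\le\ve_k/8 .
\end{equation}

\begin{prop}\label{prop:typical}
For each $U\in\cU$ there is a set $S_\ell(U)\subset\cS(T,\delta)$, with
$1-|S_\ell(U)|\le e^{-\sqrt T}$, which has the following property. Let
$W\in S_\ell(U)$, let $k$ be admissible, and let $\tv$ be any continuous function
with $\lambda\|\tv-U-W\|_\infty\le\ve_k/4$. Then
$$
\nu_{\tv,\w}\bigl((E-\ve_k/2,E+\ve_k/2)\bigr)\le(C_1+3)k^{-6}
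\qquad\text{for all }\w\in\Omega,\ E\in\IR .
$$
\end{prop}

\begin{proof}
Choose $\rho$-dense subsets of $\Omega$ and of $[-T,T]$, with at most $2/\rho$
and $3T/\rho$ points respectively. Let $S_\ell(U)$ consist of those $W$ for which
\begin{equation}\label{eq:X}
X:=\int_\tor\cN\bigl(H_{k^6}^{U+W}(x,\w');E',\ve_k\bigr)\,dx\le C_1+1
\end{equation}
for all admissible $k$ and all $\w',E'$ in these subsets. This makes at most
$6T^2\rho^{-2}\le e^{\sqrt T}$ conditions.

Fix $R$ and one of the conditions, and write $N=k^6$. By
Proposition~\ref{prop:mean}, $\IE X\le C_1$. Changing a single $p_m$ changes only
those diagonal entries for which $x+j\w'$ lies in the $m$-th cell. The number of
such $j$ has integral $N/T$ over $x$. So $X$ changes by at most $N/T$, by (A2).
Now (A4) and $N\le T^{1/4}$ give
$$
\IP\{X>C_1+1\}\le\exp(-2T/N^2)\le e^{-2\sqrt T}.
$$
Summing over the conditions, we get $1-|S_\ell(U)|\le e^{-\sqrt T}$.

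Now let $W,k,\tv,\w,E$ be as in the statement. We may assume $|E|\le T$, since
otherwise the interval misses the support of $\nu_{\tv,\w}$. Replace $\tv$ by
$U+W$, and then $\w,E$ by the nearest points $\w',E'$. By \eqref{eq:rho}, this
changes $H_N^{\tv}(x,\w)-E$ in norm by at most
$$
\ve_k/4+\bigl(\lambda N\|(U+W)'\|_\infty+1\bigr)\rho\le\ve_k/4+T\rho\le\ve_k/2 .
$$
By (A1) and \eqref{eq:X},
$\int_\tor\cN(H_N^{\tv}(x,\w);E,\ve_k/2)\,dx\le C_1+1$. Finally,
$H^{\tv}_{MN}(x,\w)$ differs from $\bigoplus_{i=0}^{M-1}H_N^{\tv}(x+iN\w,\w)$ by a
matrix of rank less than $2M$. So by (A2),
$$
\frac1{MN}\int_\tor\cN\bigl(H_{MN}^{\tv}(x,\w);E,\ve_k/2\bigr)\,dx
\le\frac{C_1+3}N .
$$
The assertion follows by letting $M\to\infty$ and using (A3).
\end{proof}

\section{Proof of Main Theorem}

We choose the sets $S_\ell$, deduce \eqref{eq:goal} from
Proposition~\ref{prop:typical}, and integrate. Write $V_\ell=V+W_1+\dots+W_\ell$
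and $V_0=V$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Choice of the sets.} In case (a), take $S_\ell=S_\ell(V_{\ell-1})$.

In case (b), $V_{\ell-1}$ is a function of
$d=3\sum_{1\le i<\ell}T_i\le6(\log T_\ell)^{1/\alpha}$ real parameters, each
ranging over an interval of length less than $1$. Its Lipschitz constant in the
supremum norms is at most $\sum_{1\le i<\ell}3(1+T_i^{10})\le T_\ell$. So the set
of all possible $V_{\ell-1}$ has a $\rho_\ell$-dense subset with at most
$(T_\ell/\rho_\ell)^d\le\exp(T_\ell^{1/3})$ elements. Let $S_\ell$ be the
intersection of the sets $S_\ell(U)$ over this subset. Then
$$
1-|S_\ell|\le\exp(T_\ell^{1/3}-T_\ell^{1/2})\le\exp(-T_\ell^{1/3}).
$$

In both cases, if $W_\ell\in S_\ell$ for all $\ell$, then there are
$U_\ell\in\cU$ such that
\begin{equation}\label{eq:U}
W_\ell\in S_\ell(U_\ell),\qquad\|U_\ell-V_{\ell-1}\|_\infty\le\rho_\ell .
\end{equation}
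Fix $\w\in\Omega$ and $E\in\IR$, and put $g(r)=\nu_{\tv,\w}((E-r,E+r))$.

\smallskip
\emph{Short intervals.} Let $s\ge\lambda^{1/4}$ and $\Lambda=(\log\lambda)^2$.
Since $\Lambda\log T_1\le s$, there is a largest $\ell\ge1$ with
$\Lambda\log T_\ell\le s$. Put $\sigma=\min(s,\log T_{\ell+1})$. The maximality
of $\ell$ and the inequalities $(\log T_\ell)^3\le\log T_{\ell+1}\le2T_\ell^\alpha$
give
$$
\sigma\ge s/\Lambda,\qquad\Lambda\log T_\ell\le\sigma\le2T_\ell^{1/5}.
$$
Let $k=\lceil(\sigma/\Lambda)^{1/5}\rceil$, so that
$\sigma/\Lambda\le k^5\le32\sigma/\Lambda$. Then $k$ is admissible for $T_\ell$,
and
$$
\ve_k\ge\exp(-576\,\sigma/\log\lambda)\ge8e^{-\sigma}\ge8e^{-s}.
$$
By Lemma~\ref{lem:W},
$\lambda\|\tv-V_\ell\|_\infty\le1/T_{\ell+1}\le e^{-\sigma}\le\ve_k/8$. Together
with \eqref{eq:U} and \eqref{eq:rho}, this gives
$\lambda\|\tv-U_\ell-W_\ell\|_\infty\le\ve_k/4$. So
Proposition~\ref{prop:typical} applies, and
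$$
g(e^{-s})\le g(\ve_k/2)\le(C_1+3)k^{-6}\le(C_1+3)(s/\Lambda^2)^{-6/5}.
$$
This proves \eqref{eq:goal}.

\smallskip
\emph{Long intervals.} Compare $H_N^{\tv}(x,\w)$ with the diagonal matrix with
entries $\lambda V(x+j\w)$. The difference has norm at most $3$. By (A1), (A3)
and Lemma~\ref{lem:level},
\begin{equation}\label{eq:crude}
g(r)\le\mes\{|\lambda V-E|\le r+3\}\le m_0^2\sqrt{(r+3)/\lambda}.
\end{equation}

\smallskip
\emph{Conclusion.} By the Thouless formula,
$$
L(\w,E)\ge\int\log\min(|E-E'|,\lambda)\,d\nu_{\tv,\w}(E')
=\log\lambda-\int_0^\lambda g(r)\,\frac{dr}r .
$$
Use \eqref{eq:goal} for $r\le\exp(-\lambda^{1/4})$ and \eqref{eq:crude} for
larger $r$. We get
$$
\int_0^\lambda g(r)\,\frac{dr}r\lesssim
(\log\lambda)^5\int_{\lambda^{1/4}}^\infty s^{-6/5}\,ds
+\lambda^{1/4}\lambda^{-1/2}+\int_1^\lambda\frac{dr}{\sqrt{\lambda r}}
\lesssim1 .
$$
This proves \eqref{eq:L}.
\end{proof}

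\appendix
\section{Standard facts}

The first two facts are consequences of the mini-max principle for Hermitian
matrices $A$ and $B$ of the same size.

\smallskip
\noindent\textbf{(A1) Norm perturbations.}
$\cN(A;E,r)\le\cN(B;E,r+\|A-B\|)$.

\smallskip
\noindent\textbf{(A2) Rank perturbations.}
The numbers of eigenvalues of $A$ and of $B$ in any interval, bounded or not,
differ by at most $\rank(A-B)$. If $A\le B$, then each eigenvalue of $A$ is at
most the corresponding eigenvalue of $B$.

\smallskip
\noindent\textbf{(A3) Density of states and Thouless formula} \cite{AS,CS}.
Let $U$ be continuous and $\w$ irrational. As $N\to\infty$, the normalized
eigenvalue counting measures of $H^U_N(x,\w)$, averaged over $x$, converge weakly
to a probability measure $\nu_{U,\w}$. In particular,
$$
\nu_{U,\w}\bigl((E-r,E+r)\bigr)\le
\liminf_{N\to\infty}\frac1N\int_\tor\cN\bigl(H_N^U(x,\w);E,r\bigr)\,dx .
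$$
For every real $E$, the Lyapunov exponent of the potential $U$ is
$$
L(\w,E)=\int\log|E-E'|\,d\nu_{U,\w}(E').
$$

\smallskip
\noindent\textbf{(A4) Bounded differences inequality} \cite{McD}.
Let $X$ be a measurable function of $T$ independent random vectors. Suppose that
changing any one of them changes $X$ by at most $\kappa$. Then
$$
\IP\{X\ge\IE X+1\}\le\exp\bigl(-2/(T\kappa^2)\bigr).
$$

\end{document}
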